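\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\DT}{\Delta_{\mathcal T}(5)}
\newcommand{\row}[1]{\mbox{$\mathbf{#1}$:}\,}

\begin{document}
\title{On the set of $5$-profiles of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the set of $5$-profiles of trees, introduced by Bubeck and Linial. It is a convex polygon with infinitely many sides. Two of its nontrivial faces were known, and we find all the others. The third face is the one proposed by Bubeck, Edwards, Mania and Supko, but their proposed fourth inequality is false. From the sixth vertex on, the extremal trees that we construct are no longer millipedes. As consequences, the inducibility of the wye is $768/1063$, and we obtain the optimal rate at which few paths force many stars.
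\end{abstract}

\section{Introduction}
We consider the local profiles of trees of Bubeck and Linial \cite{BL} (BL below), for subtrees with five vertices. Write $P$, $S$ and $Y$ for the numbers of $5$-vertex paths, stars and wyes in a tree, the wye being the third tree on five vertices. BL showed that $Y\le 36S+P+4$. Bubeck, Edwards, Mania and Supko \cite{BEMS} (BEMS below) improved this to $Y\le 9S+P+6$, which gives one face of the set $\DT$ of $5$-profiles. They suggested that the next three faces are given, up to additive constants, by
\begin{equation}\label{eq:proposed}
Y\le \tfrac{144}{29}S+\tfrac{42}{29}P,\qquad Y\le \tfrac{624}{175}S+\tfrac{66}{35}P,\qquad Y\le \tfrac{107}{40}S+\tfrac52P .
\end{equation}
The first of these was proved in \cite[Section IV.3]{GPT}. To our knowledge no further face was known.

Our main result gives all the faces. Let $v_i=(P_i,S_i,Y_i)$, $i\ge1$, be the vectors in Table~\ref{tab:v}. Let $(a_i,b_i)$ be the pair for which both $v_i$ and $v_{i+1}$ satisfy $Y=a_iS+b_iP$. These pairs are listed in Table~\ref{tab:ab} for $i\le13$, and given by \eqref{eq:ab} for $i\ge14$.

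\begin{theorem}\label{th:ineq}
For every $i\ge1$ there is a constant $K_i$ such that every tree satisfies
$$Y\le a_iS+b_iP+K_i .$$
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{rll@{\qquad}rll}
\toprule
$i$&tree&$(P_i,S_i,Y_i)$&$i$&tree&$(P_i,S_i,Y_i)$\\
\midrule
1&$(1)$-millipede&$(4,0,4)$&7&$(5,6,5)$-garland&$(45,65.5,286)$\\
2&$(2)$-millipede&$(9,1,18)$&8&$(5,7,5)$-garland&$(46,100.5,366)$\\
3&$(3)$-millipede&$(16,5,48)$&9&$(6,7,5)$-garland&$(52,120.5,427)$\\
4&$(0,0,3,4,4,3)$-millipede&$(58,40,252)$&10&$(6,8,6)$-garland&$(59,196.5,597)$\\
5&$(0,0,3,4,3)$-millipede&$(34,25,152)$&11&$(7,9,7)$-garland&$(74,350.5,909)$\\
6&$(4,6,6,4)$-garland&$(67,80.5,384)$&12&$(7,10,7)$-garland&$(75,470.5,1077)$\\
\midrule
\multicolumn{6}{l}{$i=m+5$ with $m\ge8$: \ $(m,m)$-garland, \ $\bigl(2m+9,\ 2\binom{m+1}4+\frac12,\ m^2(m-1)+\binom m2+6\bigr)$}\\
\bottomrule
\end{tabular}
\caption{The vectors $v_i$. The trees are defined in Section~\ref{sec:trees}.}\label{tab:v}
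\end{table}

The case $i=1$ is the theorem of BEMS and the case $i=2$ is that of \cite{GPT}; our proof uses neither. The case $i=3$ is the second inequality in \eqref{eq:proposed}, which we obtain with its best constant: $175Y\le 624S+330P+3840$. The third inequality in \eqref{eq:proposed} is false, since $v_5$ violates it. The next theorem says that the list in Theorem~\ref{th:ineq} is complete and has no redundant member.

\begin{theorem}\label{th:set}
The set $\DT$ is the convex hull of $(1,0,0)$, $(0,1,0)$ and the points $v_i/(P_i+S_i+Y_i)$, $i\ge1$. All these points are extreme.
\end{theorem}

We give two applications. The first is the largest limiting proportion of wyes, that is, the inducibility of the wye (see \cite{CKMW} for general bounds on inducibility in trees). The second concerns the fact, proved in \cite{BEMS} and \cite{CSW}, that the proportion of stars tends to $1$ when the proportion of paths tends to $0$. For $5$-profiles BEMS obtained a rate with exponent $(2-\sqrt3)/4\approx0.067$.

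\begin{theorem}\label{th:cor}
Every $p\in\DT$ satisfies
$$p_3\le\frac{768}{1063}\qquad\text{and}\qquad p_2\ge 1-p_1-(72p_1)^{1/3}.$$
The first bound is attained. In the second, both the exponent $1/3$ and the constant $72$ are optimal.
\end{theorem}

We end with the definitions. Subtrees are counted as vertex sets. The $5$-profile of a tree is $(p_1,p_2,p_3)=(P,S,Y)/(P+S+Y)$, and $\DT$ is the set of limits of $5$-profiles along sequences of trees whose order tends to infinity. The only outside result that we use is the theorem of BL that $\DT$ is convex. We write $t_+=\max(t,0)$, and $e_2(z)=\sum_{j<l}z_jz_l$ for a list $z=(z_1,\dots,z_k)$.

\section{Proof of Theorem \ref{th:ineq}}
BL and BEMS cut a tree at a well-chosen edge and apply induction to the two pieces. We instead bound the contribution of each branch by a function of the two degrees at its top edge, as in dynamic programming. The proof has two steps. For $i\le 13$ a completion of squares handles all large degrees, and a table handles the finitely many small ones. For $i\ge14$ one formula handles all degrees.

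Fix $(a,b)=(a_i,b_i)$ and put $F=Y-aS-bP$. The \emph{label} of a vertex $v$ is $x_v=\deg(v)-1$. Let
$$c_x=a\binom{x+1}4,\qquad y(x,z)=z\binom x2+x\binom z2=\frac{xz(x+z-2)}2 .$$
Counting stars and paths by their centres, and wyes by their non-pendant edge, gives
\begin{equation}\label{eq:count}
aS=\sum_v c_{x_v},\qquad P=\sum_v e_2(x_u:u\sim v),\qquad Y=\sum_{uv\in E}y(x_u,x_v).
\end{equation}

Given numbers $\gamma_x(p)\ge0$ for integers $x,p\ge1$, set
$$w(p,x)=y(p,x)-c_x+\gamma_x(p).$$
We call $\gamma$ a \emph{potential} if, for all $x,p\ge1$ and every list $z$ of $k\le x$ positive integers with sum $\sigma$,
\begin{equation}\label{eq:dp}
\sum_{j=1}^k w(x,z_j)-b\,e_2(z)-bp\sigma\le\gamma_x(p).
\end{equation}
Here $x$ stands for the label of a vertex, $p$ for that of its parent, and $z$ for those of its non-leaf children.

\begin{lemma}\label{lem:pot}
If $\gamma$ is a potential, then every tree satisfies $F\le K$, where
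$$K=\sup_{x\ge2,\,z\ge1}\bigl(w(x,z)-c_x\bigr)_+ .$$
\end{lemma}

\begin{proof}
For adjacent non-leaves $u,v$, let $u_1,\dots,u_k$ be the non-leaf neighbours of $v$ other than $u$. Let $z$ be the list of their labels and $\sigma$ its sum. Define recursively
$$W(u,v)=y(x_u,x_v)-c_{x_v}+\sum_jW(v,u_j)-b\,e_2(z)-bx_u\sigma .$$
Since $k\le x_v$, induction and \eqref{eq:dp} give $W(u,v)\le w(x_u,x_v)$.

We now induct on the number of non-leaves of $T$. If there is at most one, then $F\le0$. Otherwise let $u$ be a non-leaf with exactly one non-leaf neighbour $v$. By \eqref{eq:count}, $F(T)=W(u,v)-c_{x_u}$, which is at most $K$ if $x_u\ge2$.

Suppose that $x_u=1$. Let $T_0$ and $T_2$ be the trees in which $u$ carries $0$ and $2$ leaves instead of one. As $c_0=c_1=c_2=0$, the value of $F$ depends on $x_u\in\{0,1,2\}$ only through the convex function $y(x_u,x_v)-bx_u\sigma$. So $F(T)\le\frac12(F(T_0)+F(T_2))$. We have $F(T_0)\le K$ by induction, and $F(T_2)\le K$ by the previous case.
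\end{proof}

All our potentials treat the label $1$ in the same way. For a parameter $H\ge0$ we put
$$\gamma_1(1)=H,\qquad\gamma_1(p)=(H-bp)_+\quad(p\ge2),\qquad \Gamma_x=H+bx+c_x-\binom x2 .$$
Then \eqref{eq:dp} holds for $x=1$ as soon as
\begin{equation}\label{eq:one}
\gamma_z(1)\le\Gamma_z\qquad\text{for all }z\ge2 .
\end{equation}
Indeed, \eqref{eq:one} says that $w(1,z)\le H+bz$. So for $z\ge2$ we have $w(1,z)-bpz\le H-b(p-1)z$, which is $H$ for $p=1$ and at most $H-bp$ for $p\ge2$. For $z=1$ we have $w(1,1)-bp=H-bp$.

\subsection{The first thirteen faces}
Given an integer $L$ and a number $\tau$, define for $x=L+j\ge L$
\begin{equation}\label{eq:tail}
\tau_x=\tau+\tfrac32(L-1)j+\tfrac58j^2,\qquad \gamma_x(p)=\frac{(\tau_x-bp)_+^2}{2b},\qquad \mu_x=\frac{\tau_x^2}{2b}-c_x .
\end{equation}

\begin{lemma}\label{lem:tail}
Let $ab\ge6.7$ and $L\ge\max(4,b+\frac52)$. For each $z<L$ let $\gamma_z(p)$ be non-increasing in $p\ge L$. Assume that
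\begin{itemize}
\item[(i)] $w(L,z)\le\tau z-bz^2/2$ for $1\le z<L$;
\item[(ii)] $\mu_{L+1}\le\mu_L$;
\item[(iii)] $B:=2\tau-bL-L(L-1)-\frac12\ge(\mu_L)_+/L$.
\end{itemize}
Then for every $x\ge L$ the inequality \eqref{eq:dp} holds, $w(x,z)-c_x\le\mu_L$ for all $z$, and $w(p,x)\le w(p,L)$ for all $p<L$.
\end{lemma}

\begin{proof}
We first show that $\mu_x\le\mu_L$. Write $2b(\mu_L-\mu_{L+j})=\alpha_1j+\alpha_2j^2+\alpha_3j^3+\alpha_4j^4$. Then
$$\alpha_4=\tfrac{ab}{12}-\tfrac{25}{64}>0,\qquad \alpha_3=\tfrac{ab}6(2L-1)-\tfrac{15}8(L-1)>0 .$$
By (ii), $3(L-1)\tau\le2ab\binom{L+1}3$, that is, $\tau\le abL(L+1)/9$. Hence
$$\alpha_2=\tfrac{ab}{12}(6L^2-6L-1)-\tfrac94(L-1)^2-\tfrac54\tau\ge\tfrac{ab}{36}(13L^2-23L-3)-\tfrac94(L-1)^2>0,$$
because $13L^2-23L-3\ge12.5(L-1)^2$ for $L\ge4$. So the polynomial is at least $j(\alpha_1+\dots+\alpha_4)$, which is non-negative by (ii).

By (iii) we have $\tau\ge bL$, and so $\tau_x\ge bx$ for all $x\ge L$. Let
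$$\phi_x(z)=\frac{\tau_x^2-(\tau_x-bz)_+^2}{2b}.$$
This function is non-decreasing in $z$, and equals $\tau_xz-bz^2/2$ for $z\le\tau_x/b$. Moreover $w(p,x)=y(p,x)+\mu_x-\phi_x(p)$. We claim that
\begin{equation}\label{eq:phi}
w(x,z)\le\phi_x(z)\qquad\text{for all }x\ge L,\ z\ge1 .
\end{equation}

\noindent\textbf{Case 1: $z<L$.}\\
With $x=L+j$ we have $y(x,z)-y(L,z)=zj(2L+j+z-2)/2\le z(\tau_x-\tau)$. Therefore
$$y(x,z)-\phi_x(z)\le y(L,z)-\phi_L(z).$$
Together with (i) and $\gamma_z(x)\le\gamma_z(L)$ this gives \eqref{eq:phi}. Together with $\mu_x\le\mu_L$ it gives $w(z,x)\le w(z,L)$.

\noindent\textbf{Case 2: $z\ge L$.}\\
It suffices to show that $y(x,z)+\mu_L\le\phi_x(z)+\phi_z(x)$. This is symmetric, so let $x=L+j\le z=L+l$. Using $\phi_x(z)\ge\phi_x(x)$,
\begin{align*}
\frac{\phi_x(z)+\phi_z(x)-y(x,z)}x&\ge\tau_x+\tau_z-bx-\frac{z(x+z-2)}2\\
&=B+\bigl(L-\tfrac52-b\bigr)j+\frac{j^2+(l-2j-2)^2}8\ge B,
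\end{align*}
and $xB\ge\mu_L$ by (iii).

This proves \eqref{eq:phi}, and hence $w(x,z)\le c_x+\mu_x\le c_x+\mu_L$. To prove \eqref{eq:dp}, replace $w(x,z_j)$ by $\phi_x(z_j)$, and then $z_j$ by $\min(z_j,\tau_x/b)$. Neither step decreases the left side. It becomes $(\tau_x-bp)\sigma-b\sigma^2/2$, where $\sigma\ge0$ is the new sum, and this is at most $\gamma_x(p)$.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{rlllrrrr}
\toprule
$i$&$a_i$&$b_i$&$H$&$L$&$\tau$&$\mu_L\approx$&$\mu_{L+1}\approx$\\
\midrule
1&$9$&$1$&$2$&4&9&$-4.5$&$-35.2$\\
2&$144/29$&$42/29$&$7$&5&15.6&9.5&$-3.3$\\
3&$624/175$&$66/35$&$9b-6$&6&23.5&21.6&15.6\\
4&$124/45$&$22/9$&$9b-6$&7&33&29.9&24.4\\
5&$1436/531$&$1318/531$&$H^*$&7&33.5&36.8&33.9\\
6&$941/383$&$2129/766$&$H^*$&7&34.6&43.4&42.3\\
7&$6628/3019$&$9540/3019$&$H^*$&8&45.5&50.9&46.3\\
8&$610/317$&$2379/634$&$H^*$&8&48.1&65.8&63.3\\
9&$11702/6217$&$23934/6217$&$H^*$&9&60&72.3&63.9\\
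10&$18906/12277$&$61260/12277$&$H^*$&10&78&101.5&88.2\\
11&$23046/17059$&$100392/17059$&$H^*$&11&96&114.3&92.7\\
12&$9/7$&$2203/350$&$H^*$&11&99&142.1&124.4\\
13&$4236/3695$&$28456/3695$&$H^*$&11&107&175.8&156.6\\
\bottomrule
\end{tabular}
\caption{Parameters for $i\le13$. Here $H^*=9b-6+a/2$.}\label{tab:ab}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{rp{14.6cm}}
\toprule
$i$&\row{x} $\gamma_x(2),\gamma_x(3),\dots$\\
\midrule
1&\row3 6, 3, 1\\[2pt]
2&\row2 4, 1\quad\row3 8, 2\quad\row4 20, 13.5, 7.7, 4\\[2pt]
3&\row2 7, 4, 1\quad\row3 10, 4, 1\quad\row4 21, 12.5, 4.9\quad\row5 45, 33, $23.26_5$, $14.46_4$, 8, 2\\[2pt]
4&\row2 13, 8, 3\quad\row3 14, 7, 2\quad\row4 22, 10, 3\quad\row5 44, 30, $17.11_4$, $7.33_4$\newline
\row6 87, 67, 48.5, 34, 23.6, 14, 5\\[2pt]
5&\row2 16, 11, 6, 2\quad\row3 18, 10, 5, 1\quad\row4 23, 12, 6, $1.35_1$\quad\row5 45, 31, $18.12_4$, 8.2, 1\newline
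\row6 86, 66, $48.69_6$, 34, $22.91_4$, 13, 4\\[2pt]
6&\row2 18, 12, 7, 2\quad\row3 20, 12, 5, 2\quad\row4 22, 13, 6, 2\quad\row5 45, 28, 16, 5\newline
\row6 79, 62, $44.31_6$, $28.66_5$, $17.01_4$, 6\\[2pt]
7&\row2 21, 15, 9, 3\quad\row3 23, 14, 6, 2\quad\row4 24, 13, 6, 2\quad\row5 44, 25, 11, 2\newline
\row6 82, 60, 39, $23.07_5$, 10\quad\row7 142, 111, 84, $63.07_5$, 48, 32, 16, 2\\[2pt]
8&\row2 26, 19, 11, 4\quad\row3 28, 17, 8, 2\quad\row4 27, 15, 6, 1\quad\row5 41, 17, 7, 2\newline
\row6 78, 52, 32, 13\quad\row7 126, 97, 74, $52.33_5$, $33.56_5$, 15\\[2pt]
9&\row2 27, 19, 12, 4\quad\row3 29, 17, 8, 2\quad\row4 27, 15, 6, 1\quad\row5 40, 17, 7, 2\quad\row6 77, 50, 30, 11\newline
\row7 127, 96, 73, 50.6, $31.27_5$, 13\quad\row8 214, 172, 134, 107, $83.53_6$, 61, 38, 19\\[2pt]
10&\row2 37, 27, 17, 7, 1\quad\row3 39, 24, 11, 3\quad\row4 34, 18, 7, 1\quad\row5 32, 15, 5\quad\row6 69, 38, 13\newline
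\row7 118, 88, 58, 28, 3\quad\row8 187, 152, 117, 85, $54.47_6$, 25\newline
\row9 295, 235, 194, 159, 124, $88.70_7$, 58, 28\\[2pt]
11&\row2 45, 33, 21, 10, 2\quad\row3 47, 29, 14, 4\quad\row4 39, 20, 8, 1\quad\row5 32, 16, 5\quad\row6 63, 27, 4\newline
\row7 118, 78, 43, 8\quad\row8 188, 146, 105, 65, 29\quad\row9 276, 229, 182, 141, 100, $58.07_7$, 22\newline
\row{10} 408, 329, 282, 235, 188, $142.07_7$, 101, 60, 20\\[2pt]
12&\row2 48, 36, 23, 11, 2\quad\row3 50, 31, 15, 4\quad\row4 41, 21, 8, 1\quad\row5 33, 16, 5\quad\row6 60, 22, 4\newline
\row7 116, 73, 35\quad\row8 186, 142, 98, 55, 17\quad\row9 278, 227, 177, 131, 87, 43, 4\newline
\row{10} 386, 327, 277, 227, 176, $126.58_7$, 82.6, 39\\[2pt]
13&\row2 61, 46, 30, 15, 4\quad\row3 63, 39, 19, 6\quad\row4 49, 25, 9, 1\quad\row5 37, 17, 5\quad\row6 48, 12, 2\newline
\row7 106, 53, 7\quad\row8 181, 123, 69, 17\quad\row9 273, 211, 150, 92, 38\newline
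\row{10} 386, 317, 250, 188, 126, 68, 14\\
\bottomrule
\end{tabular}
\caption{The values $\gamma_x(p)$ for $2\le x<L$ and $p\ge2$. Values not listed are $0$. Entries without a subscript are exact. An entry with subscript $z$ is defined to be exactly $w(x,z)-bpz$, and is printed rounded.}\label{tab:gamma}
\end{table}

\begin{proposition}\label{prop:finite}
Theorem \ref{th:ineq} holds for $i\le13$. One can take $K_1=6$ and $K_3=768/35$.
\end{proposition}

\begin{proof}
Take $H$, $L$ and $\tau$ from Table~\ref{tab:ab}. For $x\ge L$ define $\gamma_x$ by \eqref{eq:tail}. For $2\le x<L$ put $\gamma_x(1)=\Gamma_x$ and read the other values from Table~\ref{tab:gamma}. The subscripted entries are not circular. For instance, when $i=3$ we have $\gamma_4(5)=0$, then $\gamma_5(5)=70-5a-20b$, and then $\gamma_5(4)=170-20a-40b$.

Substituting these numbers shows that the hypotheses of Lemma~\ref{lem:tail} hold in each of the thirteen cases, and that $\gamma_L(1)\le\Gamma_L$. The lemma then gives $w(1,z)\le w(1,L)\le H+bL$ for $z\ge L$, so \eqref{eq:one} holds. Hence \eqref{eq:dp} holds for $x=1$ and for $x\ge L$, and the constant $K$ of Lemma~\ref{lem:pot} is finite.

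There remain the labels $2\le x<L$. By Lemma~\ref{lem:tail}, replacing a label $z_j>L$ by $L$ does not decrease the left side of \eqref{eq:dp}. So let $M_x(\sigma)$ be the maximum of $\sum_jw(x,z_j)-b\,e_2(z)$ over lists of at most $x$ labels from $\{1,\dots,L\}$ with sum $\sigma$. We need
\begin{equation}\label{eq:check}
M_x(\sigma)-bp\sigma\le\gamma_x(p),
\end{equation}
and it is enough to let $p$ run up to the first zero of $\gamma_x$. This is a finite list of inequalities between explicit rational numbers. Few lists $z$ have to be examined, because $z_j$ can be deleted from the list unless $w(x,z_j)>bz_j(p+\sigma-z_j)$. Direct evaluation confirms \eqref{eq:check} for all of Table~\ref{tab:gamma}.

We display the evaluation for $i=3$; the other twelve cases are the same arithmetic on their own rows of the tables. Values are rounded, and $M_x$ is listed until it reaches its maximum.
\begin{center}\footnotesize
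\begin{tabular}{clll}
\toprule
$x$&$\Gamma_x$&$w(x,1),\dots,w(x,6)$&$M_x(1),M_x(2),\dots$\\
\midrule
2&13.74&8.2, 11, 15.43, 19.17, 16.51, 14.40&8.2, 14.51, 15.43, 19.17, 19.83\\
3&17.19&8.31, 13, 18.43, 24.67, 24.51, 22.62&8.31, 14.74, 19.29, 24.67, 25.44\\
4&30.34&9.43, 17, 27.43, 35.07, 39.77, 38.72&9.43, 17, 27.43, 35.07, 39.77, 39.77, 39.88, 39.97\\
5&63.89&11.54, 25, 41.43, 52.17, 60.97, 62.70&11.54, 25, 41.43, 52.17, 60.97, 65.90, 70.98, 74.17, 75.43\\
\bottomrule
\end{tabular}
\end{center}
Equality holds in \eqref{eq:check} for the following triples $(x,p,\sigma)$:
\begin{itemize}
\item $(5,4,5)$ and $(5,5,4)$, by the definition of the subscripted entries;
\item $(4,5,1)$, since $H=9b-6$;
\item $(4,4,4)$, since $5a+16b=48$;
\item $(4,1,5)$, since $40a+58b=252$.
\end{itemize}
All other instances are strict.

For $i=3$ the largest value of $w(x,z)-c_x$ is $w(4,5)-c_4=768/35$. For $i=1$ it is $w(2,3)=6$.
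\end{proof}

The constant $K_3$ is attained by the tree whose non-leaves form a path with degrees $5,6,6,5$. It has $P=S=40$ and $Y=240$.

\subsection{The remaining faces}
Let $i=m+5$ with $m\ge9$, and let $H=9b-6+a/2$. The equations defining $(a,b)$ read $h(m)=h(m+1)=0$, where
$$h(x)=H+2bx+2c_x-\binom x2-y(x,x).$$
With $N=3m^4+20m^3-3m^2-20m-6$, their solution is
\begin{equation}\label{eq:ab}
a=\frac{24m^3+192m^2+114m-72}{N},\qquad b=\frac{m^6+2m^5+m^4+22m^3-20m^2-36m}{2N}.
\end{equation}
It satisfies
\begin{equation}\label{eq:bounds}
\frac8{m-1}\le a\le\frac{24}{3m-4},\qquad b\ge\frac3{20}(m-1)^2 .
\end{equation}
After clearing denominators, these three inequalities state the non-negativity of
$$8m^3-54m^2-26m+120,\qquad 354m^2+192m-432,$$
$$m^4\bigl((m-11)^2+9\bigr)+202m^3-293m^2-336m+18,$$
which is clear for $m\ge9$. We use the following consequences of \eqref{eq:ab} and \eqref{eq:bounds}.
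\begin{itemize}
\item For all $m\ge9$: $a\le1.1$, $b\ge9.9$ and $ab\ge9.95$.
\item For $m=9$: $a\ge1$. For $m=10$: $a\ge0.894$ and $b\ge12.4$.
\item For $m\ge11$: $b\ge15$, $ab\ge12$ and $a^2b\ge9.6$.
\end{itemize}
Put $(\kappa,\kappa')=(\frac35,\frac58)$ if $m\le10$, and $(\kappa,\kappa')=(\frac23,\frac23)$ if $m\ge11$.

\begin{lemma}\label{lem:est}
For integers $x$ and $z$ the following hold.
\begin{itemize}
\item[(A)] $y(x,z)-c_z-bz\le\Gamma_x$ for $x,z\ge1$.
\item[(B)] $b\Gamma_x\ge\kappa\kappa'x^4$ for $x\ge8$.
\item[(C)] $bx+c_x\ge\max\Bigl\{\dfrac{x(x-2)^2}{16\kappa-8},\ \dfrac{(x-1)^3}{16\kappa'-8}+\dbinom x2\Bigr\}$ for $x\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
(A) The coefficients of the quartic $h$ have signs $+,-,+,+,+$. By Descartes' rule its only positive roots are $m$ and $m+1$, and they are simple. So $h\ge0$ at all positive integers. The right side of (A) minus the left side equals
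$$\frac{h(x)+h(z)}2+\frac{(x+z-1)(x-z)(2x-2z-1)}4\ge0 .$$

(B) We have $b\Gamma_x\ge ab\binom{x+1}4+b\bigl(9b-6+bx-\binom x2\bigr)$.

For $x\ge24$ the last term is at least $b(bx-x^2/2)\ge-x^3/16\ge-x^4/384$, while $\binom{x+1}4\ge0.9149\,x^4/24$. So $b\Gamma_x\ge0.376x^4$ if $ab\ge9.95$, and $b\Gamma_x\ge0.454x^4$ if $ab\ge12$. Both are enough.

For $8\le x\le23$ the last term increases with $b$. For $m\le10$ we may thus put $(ab,b)=(9.95,9.9)$. The bound then exceeds $\frac38x^4$ by at least $269$ at each of these sixteen values of $x$, the minimum being at $x=17$. For $m\ge11$ the last term is at least $15\cdot129$, whereas
$$\tfrac49x^4-12\tbinom{x+1}4\le x^3-\tfrac1{18}x^4+\tfrac12x^2\le616+265 .$$

(C) Let $m\le10$. For $x\ge15$ the term $c_x$ alone suffices, since $a(x^2-1)\ge15(x-2)$ and $a(x+1)(x-2)\ge12x$. For $2\le x\le14$, substituting $(a,b)=(1,9.9)$ and $(a,b)=(0.894,12.4)$ leaves a margin of at least $5$ each time.

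Let $m\ge11$ and $t=x-1$. It is enough to show that $b+c_x/x\ge\frac38t^2+\frac{t+1}2$, which is clear for $x=2$. For $x\ge3$ we have $c_x/x\ge at^3/24$ and $\frac{t+1}2\le\frac{t^2}{24}+2$. Finally,
$$\frac5{12}t^2-\frac{a}{24}t^3\le\frac{500}{81a^2}\le0.65\,b\le b-2 .\qedhere$$
\end{proof}

\begin{proposition}\label{prop:infinite}
Theorem \ref{th:ineq} holds for $i\ge14$.
\end{proposition}

\begin{proof}
Put $r_x=3.5b$ for $5\le x\le7$ and $r_x=\kappa x^2$ for $x\ge8$. For $x\ge2$ define
$$\gamma_x(p)=\bigl(\Gamma_x-(p-1)\theta_x\bigr)_+,\qquad
\theta_x=\begin{cases}2b-\frac25&\text{if }2\le x\le4,\\ b\Gamma_x/r_x&\text{if }x\ge5.\end{cases}$$
Then \eqref{eq:one} holds, and it remains to prove \eqref{eq:dp} for $x\ge2$ and to show that $K<\infty$.

We have $\Gamma_x=(9+x)b-6-\binom x2+\frac a2+c_x$, so $12.25b\le\Gamma_x\le28b$ for $5\le x\le7$. With (B) this gives
$$\theta_x\ge r_x\quad(x\ge5),\qquad\theta_x\ge\kappa'x^2\quad(x\ge2).$$
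For $z\ge5$ we have $\gamma_z(p)>0$ exactly when $b(p-1)<r_z$. For $2\le z\le4$ the value $\gamma_z(p)$ is positive if $p\le4$, at most $(z+1)b$ if $p\ge5$, and zero if $p\ge8$.

Write $g(x,z)=w(x,z)-bz$, so that \eqref{eq:dp} becomes
\begin{equation}\label{eq:dp2}
\sum_jg(x,z_j)-b\,e_2(z)-b(p-1)\sigma\le\gamma_x(p).
\end{equation}
If $z\ge2$ and $\gamma_z(x)>0$, then
\begin{equation}\label{eq:g}
g(x,z)=H+(x-1)\Bigl(\frac{z^2+z(x-1)}2-\theta_z\Bigr)\le H+(x-1)\Bigl(\frac{z(x-1)}2-\bigl(\kappa'-\tfrac12\bigr)z^2\Bigr).
\end{equation}

We first show that
\begin{equation}\label{eq:cap}
g(x,z)\le\Gamma_x\qquad(x\ge2,\ z\ge1).
\end{equation}
If $\gamma_z(x)=0$ this is (A). If $z\ge2$ and $\gamma_z(x)>0$, then \eqref{eq:g} is at most $H+(x-1)^3/(16\kappa'-8)$, and (C) applies. If $z=1$ and $\gamma_1(x)>0$, then $x\le8$ and $\Gamma_x-g(x,1)=b(2x+1)+c_x-x(x-1)>0$.

Next we show that
\begin{equation}\label{eq:ratio}
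g(x,z)\le r_xz\qquad(x\ge5,\ z\ge1).
\end{equation}
Let $5\le x\le7$. For $z\ge8$, \eqref{eq:ratio} follows from \eqref{eq:cap} and $\Gamma_x\le28b$. For $5\le z\le7$ we have $\gamma_z(x)=0$, so $g(x,z)/z\le42-b\le3.5b$. For $2\le z\le4$ we have $g(x,z)/z\le3.5(5+z)+b/z\le3.5b$. Finally $g(x,1)=(8-x)b+\binom x2-6+\frac a2\le3.5b$.

Let $x\ge8$. Since $H<9b$, we have $g(x,1)\le\binom x2\le r_x$. If $z\ge2$ and $\gamma_z(x)=0$, then by (C)
$$\frac{g(x,z)}z-\kappa x^2=\frac{x(z-2)}2-\bigl(\kappa-\tfrac12\bigr)x^2-\frac{bz+c_z}z\le\frac{(z-2)^2}{16\kappa-8}-\frac{bz+c_z}z\le0 .$$
If $z\ge2$ and $\gamma_z(x)>0$, then $z\ge8$ and $b(x-1)<\kappa z^2$. As $9\kappa\le49(\kappa'-\frac12)$, we get $H<9b\le(\kappa'-\frac12)(x-1)z^2$. So \eqref{eq:g} gives $g(x,z)\le z(x-1)^2/2\le r_xz$. This proves \eqref{eq:ratio}.

We now prove \eqref{eq:dp2} in three cases.

\noindent\textbf{Case 1: $x\ge5$.}\\
Put $\zeta=\Gamma_x/r_x$, $\rho=r_x-b(p-1)$ and $z_j'=\min(z_j,\zeta)$. By \eqref{eq:cap} and \eqref{eq:ratio}, the left side of \eqref{eq:dp2} is at most $\rho\sum_jz_j'-b\,e_2(z')$. This is affine in each $z_j'$, so its maximum on $[0,\zeta]^k$ is attained at a vertex. If the vertex has $l$ non-zero coordinates, the value is $l\rho\zeta-\binom l2b\zeta^2$. Since $b\zeta=\theta_x\ge r_x\ge\rho$, this is at most $\zeta\rho_+=\gamma_x(p)$.

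\noindent\textbf{Case 2: $2\le x\le4$ and $p=1$.}\\
For $k=1$ use \eqref{eq:cap}. For $k\ge2$ we compare each child with one of label $1$. Note that
$$g(2,1)=6b-5+\tfrac a2,\qquad g(3,1)=5b-3+\tfrac a2,\qquad g(4,1)=4b+\tfrac a2,$$
and all three are at least $4b$. We claim that for $z\ge2$ the quantity
$$\delta=g(x,z)-g(x,1)-b(z-1)$$
is non-positive, except that $\delta=12/5$ when $x=z=2$.

If $\gamma_z(x)=0$, then $z\ge8$. For $z\ge10$ the claim follows from \eqref{eq:cap} and $\Gamma_x-g(x,1)\le9b$. For $z=8,9$ we have $\delta\le22z-b(2z+3)<0$.

If $\gamma_z(x)>0$, then \eqref{eq:g} gives
$$\delta=(x-1)\Bigl(\frac{(z-1)(x+z)}2-\theta_z\Bigr)+b(x+2-z).$$
For $z\ge7$ the large bracket is at most $5/2$, because $\theta_z\ge5z^2/8$, and so $\delta\le7.5-b<0$. For $z=5,6$ the bracket is at most $25-3.5b\le-b/3$, and so $\delta\le0$. For $z\le4$,
$$\delta=(x-1)\Bigl(\frac{(z-1)(x+z)}2+\frac25\Bigr)-b(x+z-4).$$
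This is $12/5$ for $x=z=2$, and is non-positive otherwise because $b\ge9.3$. The claim is proved.

For $k\ge2$ we have $e_2(z)\ge\binom k2+\sum_j(z_j-1)$. So for $x=3,4$ the left side of \eqref{eq:dp2} is at most $kg(x,1)-b\binom k2$, which is largest for $k=x$. For $x=3$ this value is $12b-9+\frac32a=\Gamma_3$. For $x=4$ it is $10b+2a\le\Gamma_4$.

For $x=2$ we have $k=2$. The left side is at most $2g(2,1)-b-b(z_1-1)(z_2-1)$, plus $12/5$ for each $z_j$ equal to $2$. Hence it is at most $2g(2,1)-b+\frac{12}5=\Gamma_2+\frac a2-\frac35\le\Gamma_2$.

\noindent\textbf{Case 3: $2\le x\le4$ and $p\ge2$.}\\
If $\sigma\ge2$, Case 2 bounds the left side of \eqref{eq:dp2} by $\Gamma_x-2b(p-1)\le\gamma_x(p)$. If $\sigma=1$, the left side is $w(x,1)-bp$, which is negative for $p\ge7$. The difference $\Gamma_x-(p-1)\theta_x-w(x,1)+bp$ decreases with $p$, and at $p=6$ it equals $(x-2)(2b-x-1)+c_x\ge0$.

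Thus $\gamma$ is a potential. To see that $K<\infty$, let $x\ge2$. If $z\le7$ or $\gamma_z(x)=0$, then $w(x,z)-c_x$ is at most $y(x,z)-c_x-c_z$ plus a constant. This is bounded above, since $y$ is cubic and $c$ is quartic. Otherwise \eqref{eq:g} gives $w(x,z)-c_x\le H+bz-z^2/16+x^3-c_x$, which is also bounded above. Lemma~\ref{lem:pot} completes the proof.
\end{proof}

Propositions \ref{prop:finite} and \ref{prop:infinite} together prove Theorem~\ref{th:ineq}.

\section{The extreme profiles}\label{sec:trees}
Following BL and BEMS, a $(d_1,\dots,d_\ell)$-\emph{millipede} is a long path with leaves attached, so that the degrees along the path repeat the pattern $d_1+2,\dots,d_\ell+2$. By \eqref{eq:count}, the counts $(P,S,Y)$ per period of the five millipedes in Table~\ref{tab:v} are $v_1,\dots,v_5$.

The other vectors come from a different construction. Take a long path whose labels repeat the pattern $3,1,1$. From each vertex of label $3$ hang two paths, whose labels starting from the top are $1,1,x_1,\dots,x_k$, where $k\ge2$. Then add leaves so that every vertex has its prescribed label. We call the result an $(x_1,\dots,x_k)$-\emph{garland}.

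Separating dense pieces by vertices of degree $2$ goes back to the gluing of BL and to the millipedes of BEMS. The gain here is that each piece is attached at one end only. This saves many paths, at the fixed price of a share in one branching vertex.

A vertex of label $3$ and its four neighbours are the centres of one star and $18$ paths, and its four edges contribute $12$ wyes. These are shared between two hanging paths. So by \eqref{eq:count} the counts per hanging path are
\begin{gather*}
P=9+x_1+x_2+\sum_{j=1}^{k-2}x_jx_{j+2},\qquad S=\frac12+\sum_{j=1}^k\binom{x_j+1}4,\\
Y=6+\binom{x_1}2+\sum_{j=1}^{k-1}y(x_j,x_{j+1}).
\end{gather*}
This gives $v_i$ for all $i\ge6$. The two ends of the long path contribute only a bounded amount.

\begin{proof}[Proof of Theorem \ref{th:set}]
Paths, stars and the trees above show that the listed points lie in $\DT$. By convexity so does their convex hull.

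Conversely, let $p\in\DT$. The sum $P+S+Y$ tends to infinity with the order of the tree, because either the maximum degree or the diameter is large. So Theorem~\ref{th:ineq} gives $p_3\le a_ip_2+b_ip_1$ for every $i$. If $p_1=0$, then $p_3=0$ because $a_i\to0$, and $p=(0,1,0)$.

Let $p_1>0$. As $S_1/P_1=0$ and $S_i/P_i\to\infty$, there is an $i$ with $S_i/P_i\le p_2/p_1\le S_{i+1}/P_{i+1}$. Hence some non-negative combination $v$ of $v_i$ and $v_{i+1}$ has first two coordinates $p_1,p_2$. Its third coordinate is $a_ip_2+b_ip_1\ge p_3$. So $p$ lies on the segment from $v$ to $(p_1,p_2,0)$. It is therefore a non-negative combination of four of the listed points, and the coefficients sum to $1$ because the coordinates do.

Finally, the $a_i$ are strictly decreasing, by Table~\ref{tab:ab} and \eqref{eq:bounds}. For $i\ge2$ the point given by $v_i$ thus lies on two distinct supporting lines, those with indices $i-1$ and $i$. The point given by $v_1$ lies on the line with index $1$ and on the line $p_2=0$. The points $(1,0,0)$ and $(0,1,0)$ are corners of the simplex. So all of them are extreme.
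\end{proof}

\section{Few paths implies few wyes}
In this section we deduce Theorem~\ref{th:cor}.

\begin{proof}[Proof of the first part of Theorem \ref{th:cor}]
We have $a_5>b_5$ and $a_6<b_6$. So a convex combination of the fifth and sixth inequalities has the form $p_3\le\lambda(p_1+p_2)$. Both are equalities at $v_6=(67,80.5,384)$, so $\lambda=768/295$. This gives $p_3\le768/1063$, with equality for the $(4,6,6,4)$-garlands.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{th:cor}]
We must show that $p_3\le(72p_1)^{1/3}$. This inequality defines a convex set, so it is enough to check it at the points of Theorem~\ref{th:set}. It is trivial at $(1,0,0)$ and $(0,1,0)$. For $i\le12$ it holds because $72p_1\ge1$.

For the $(m,m)$-garland with $m\ge8$, Table~\ref{tab:v} gives $Y\le m^3$, $P\ge2m$ and $P+S+Y\ge m^4/12$. Hence
$$Y^3\le m^9\le72P(P+S+Y)^2,$$
which is the required inequality. As $m\to\infty$ these profiles satisfy $p_1\sim24/m^3$ and $p_3\sim12/m$. Thus $p_1\to0$ and $p_3^3/p_1\to72$, which shows that the exponent and the constant are optimal.
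\end{proof}

\end{document}
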